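# Periodic stability does not imply stability, even for two positive modes in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two 4×4 matrices with positive off-diagonal entries whose switched system is exponentially stable under every periodic switching law, but is not asymptotically stable under arbitrary switching. Both the number of modes and the dimension are the least possible. This settles the two problems left open by Morris, whose counterexample has four modes and is not positive. The non-decaying switching laws are Sturmian, and the phenomenon persists under perturbation of one-parameter families.

## 1. Introduction

Real $d\times d$ matrices $A_1,\dots,A_k$, called *modes*, define the switched system $\dot x=\sum_i u_i(t)A_ix$. The switching law $(u_i)$ is measurable, with $u_i\ge0$ and $\sum u_i=1$. The system is

- *periodically stable* if every trajectory of every periodic or constant law tends to $0$;
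- *GUAS* if there are $C,c>0$ with $|x(t)|\le Ce^{-ct}|x(0)|$ for all trajectories;
- *positive* if every mode is Metzler, that is, has nonnegative off-diagonal entries.

We call a matrix *strictly Metzler* if its off-diagonal entries are positive.

### Previous results

Shorten, Wirth, Mason, Wulff and King [9] asked whether periodic stability implies GUAS. The answer is yes for $d\le3$. The planar case is classical. The case $d=3$ was sketched by Pyatnitskiy and Rapoport [8] and proved by Bochi and Morris [3].

Morris [7] gave a counterexample with $d=4$ and **four** modes, using a tensor product of two planar systems. He left open whether counterexamples with two or three modes exist. He also conjectured that positive counterexamples exist in sufficiently high dimension, perhaps in dimension nine. To my knowledge, neither problem has been resolved in any dimension.

In discrete time, counterexamples with two matrices are known [5, 2]. They do not transfer directly, because in continuous time the switching law also chooses the durations.

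### New results

We consider two modes:

$$\dot x=\big(u(t)A+(1-u(t))B\big)x,\qquad u(t)\in[0,1].\tag{1}$$

**Theorem A.** *There are strictly Metzler matrices $A,B\in M_4(\mathbb R)$ for which (1) has the following properties.*

1. *There is $C$ such that $|x(t)|\le C|x(0)|$ for all laws, all trajectories and all $t\ge0$.*
2. *For each periodic measurable $u$, every trajectory tends to $0$ exponentially. In particular, all convex combinations of $A$ and $B$ are Hurwitz.*
3. *There is a $\{0,1\}$-valued law under which every trajectory with positive initial vector stays bounded away from $0$. The times between its switches are bounded above and below by positive constants.*

*Moreover, given any irrational $\omega\in(0,1)$, one can arrange the following in (3). The lengths of the intervals on which $u=1$ lie in two disjoint compact ranges, "short" and "long". The resulting two-letter sequence is Sturmian, and "long" has frequency $\omega$.*

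Here *Sturmian* means that the letter frequency is irrational and that any two subwords of equal length have letter counts differing by at most one.

**Corollary B.** *Periodic stability implies GUAS for all systems with $k$ modes in dimension $d$ if and only if $k=1$ or $d\le3$. The same holds within the class of positive systems.*

*Proof.* The case $k=1$ is trivial, and $d\le3$ is covered by [3]. Otherwise take $A\oplus(-I_{d-4})$ and $B\oplus(-I_{d-4})$, together with $k-2$ of their convex combinations. ∎

The examples do not depend on a special algebraic structure such as a tensor product. Let $\Lambda(A,B)$ be the maximal exponential growth rate of (1).

**Theorem C.** *There is a continuous path $\Gamma:[0,1]\to M_4(\mathbb R)^2$ of strictly Metzler pairs with the following property. Every continuous path sufficiently close to $\Gamma$ in the uniform norm contains uncountably many pairs $(A,B)$ for which $(A-\Lambda I,B-\Lambda I)$, with $\Lambda=\Lambda(A,B)$, has properties 1–3 of Theorem A.*

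The final parameter is selected by the intermediate value theorem. So, unlike the example in [7], our matrices are not given in closed form.

### Method

We start from a limiting pair $(A_*,B_*)$. The mode $B_*$ resets the state towards a fixed vector $v$. Starting at $v$, the mode $A_*$ can be run without loss for exactly two durations $t_-<t_+$.

After perturbation, each trajectory of maximal growth is coded by a sequence of signs. We prove that words $+w+$ and $-w-$ cannot both occur. It follows that all these sequences have the same frequency of $+$. This frequency is a continuous, nonconstant function of the matrices. Where it is irrational, no periodic law achieves maximal growth.

Several ideas are borrowed. The use of extremal norms follows Barabanov [1]. Forcing Sturmian sequences and then varying a parameter is the strategy of Bousch and Mairesse [5]. Inequality (14) is a version, with variable durations, of the cross-ratio inequality of Bochi and Rams [4]. The picture of two homoclinic loops is that of the gluing bifurcation [6]. The proofs of Theorems A and C are self-contained.

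## 2. Extremals

States $x$ are columns and costates $p$ are rows. We use three standard facts about laws on a bounded interval. They form a weak-* compact set. The piecewise constant $\{0,1\}$-valued laws are dense in this set. Solutions of (1) depend continuously, in the uniform norm, on the law, the matrices and the initial value.

Let $\mathcal S_T$ be the compact set of transition matrices of (1) over $[0,T]$. Then

$$\Lambda(A,B)=\lim_{T\to\infty}T^{-1}\log\max_{S\in\mathcal S_T}|S|.$$

**Lemma 1.** *For each compact set $\mathcal K$ of strictly Metzler pairs there is $C_0$ such that, on $\mathcal K$,*

$$e^{\Lambda T}\le\max_{S\in\mathcal S_T}|S|\le C_0e^{\Lambda T}\qquad(T\ge0).$$

*Consequently $\Lambda$ is continuous on $\mathcal K$.*

*Proof.* The lower bound follows from submultiplicativity and holds in any operator norm. On $\mathcal K$, the entries of $e^A$ are at least some $c>0$. Each $S\in\mathcal S_T$ is nonnegative, so

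$$cS_{ij}\le(e^AS)_{jj}\le\rho(e^AS)\le e^{\Lambda(T+1)},$$

where $\rho$ is the spectral radius. This gives the upper bound. Thus $\Lambda$ is a uniform limit of continuous functions. ∎

From now on, $\mathcal K$ is a fixed compact neighbourhood, consisting of strictly Metzler pairs, of the pair $(A_*,B_*)$ constructed in Sections 3 and 4.

Let $(A,B)\in\mathcal K$ have $\Lambda=0$. A norm $N$ is *admissible* if it is nonincreasing along all trajectories and $|x|\le N(x)\le C_0|x|$. One example is $N(x)=\sup_T\max_{S\in\mathcal S_T}|Sx|$. Write $N^*$ for the dual norm.

An *$N$-extremal* is a triple $(u,x,p)$, defined on all of $\mathbb R$, which satisfies (1) and

$$\dot p=-p\big(uA+(1-u)B\big),\qquad N(x)=N^*(p)=px\equiv1.$$

Its *switching function* is $\varphi=p(A-B)x$. An *$A$-arc* is a maximal nondegenerate interval on which $u=1$ a.e. A *$B$-arc* is one on which $u=0$ a.e.

**Lemma 2.**

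(a) *$N$-extremals exist. Every trajectory on $\mathbb R$ with $N(x)\equiv1$ belongs to one.*

(b) *The function $\varphi$ is $C^1$, with $\dot\varphi=p(AB-BA)x$. Almost everywhere, $u=1$ where $\varphi>0$ and $u=0$ where $\varphi<0$. We have $pAx=0$ on $A$-arcs and $pBx=0$ on $B$-arcs.*

(c) *Take a convergent sequence of pairs in $\mathcal K$ with $\Lambda=0$, and an extremal of each, for any admissible norms. A subsequence converges to an extremal of the limit pair, for some admissible norm. The convergence is weak-\* for $u$, locally uniform for $x$ and $p$, and locally $C^1$ for $\varphi$.*

*Proof.* (a) By the lower bound in Lemma 1, some element of $\mathcal S_{2T}$ has $N$-operator norm $1$. So there is a trajectory with $N(x)\equiv1$ on $[-T,T]$. Let $T\to\infty$ along a subsequence.

Given such a trajectory on $\mathbb R$, choose $p(T)$ with $N^*(p(T))=p(T)x(T)=1$ and solve the adjoint equation backwards. For $t\le T$ we have $px=1$ and $N^*(p)\le1$, hence $N^*(p)=1$. Again let $T\to\infty$ along a subsequence.

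(b) The formula for $\dot\varphi$ follows by differentiation. Since $pe^{sA}x\le1=px$ for $s\ge0$, we have $pAx\le0$. Likewise $pBx\le0$. The function $s\mapsto p(t)x(s)$ is maximal at $s=t$, so $u\,pAx+(1-u)\,pBx=0$ a.e. The assertions follow.

(c) Apply weak-* compactness to the laws, and the Arzelà–Ascoli theorem to the norms, states and costates. All the defining conditions pass to the limit. Part (b) gives the convergence of $\dot\varphi$. ∎

## 3. A mode with two optimal durations

Given a column $v$ and a row $\ell$ with $\ell v=1$, put $E=\ker\ell$. For $y\in E$, write $(1,y)$ for the column $v+y$. For $\eta\in E^*$, write $(1,\eta)$ for the row that equals $1$ on $v$ and $\eta$ on $E$. Thus $(1,\eta)(1,y)=1+\eta y$.

Write $[x]=y$ if $x$ is a nonzero multiple of $(1,y)$, and define $[p]$ in the same way. A basis $f_1,f_2,f_3$ of $E$ gives coordinates $y_j$ and $\eta_j=\eta f_j$.

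For a matrix $A_*$, define

$$m(t)=\ell e^{tA_*}v,\qquad y(t)=[e^{tA_*}v],\qquad \eta(t)=[\ell e^{tA_*}].$$

Let $L(t)$ be the derivative at $0$ of the map $\zeta\mapsto[e^{tA_*}(1,\zeta)]$ on $E$.

**Proposition 3.** *There are a strictly Metzler Hurwitz matrix $A_*\in M_4(\mathbb R)$, positive vectors $v,\ell$, times $0<t_-<t_+<2t_-$, and a basis of $E$ with the following properties. For $\sigma\in\{-,+\}$ put*

$$y^\sigma=y(t_\sigma),\qquad\eta^\sigma=\eta(t_\sigma),\qquad K_\sigma=L(t_\sigma)+\frac{y'(t_\sigma)\,\eta'(t_\sigma)}{|m''(t_\sigma)|}.$$

**(H1)** *$m(0)=m(t_\pm)=1$, and $0<m(t)<1$ for all other $t>0$. Also $m'(0)<0$ and $m''(t_\pm)<0$.*

**(H2)** *$\eta^\sigma_1y^{\sigma'}_1+\theta\,\eta^\sigma_2y^{\sigma'}_2+\theta^2\eta^\sigma_3y^{\sigma'}_3<0$ for all signs $\sigma,\sigma'$ and all $\theta\in[0,1]$.*

**(H3)** *$y_1^\pm>0>\eta_1^\pm$, $\quad y_1^-y_2^+-y_2^-y_1^+>0$, $\quad\eta_1^-\eta_2^+-\eta_2^-\eta_1^+>0$.*

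**(H4)** *$(-y_2^\sigma/y_1^\sigma,\,1,\,0)\;K_\sigma\;(-\eta_2^\sigma/\eta_1^\sigma,\,1,\,0)^{\mathsf T}>0$ for both signs $\sigma$.*

*Proof.* We first produce one maximum of fourth order, and then split it into two.

**Step 1: a degenerate maximum.** Let

$$Q=\frac12\begin{pmatrix}-7&3&3&1\\1&-7&3&3\\3&1&-7&3\\3&3&1&-7\end{pmatrix},\qquad \ell=\tfrac15(2,1,1,1),\qquad A_*=Q-\lambda I,$$

with $\lambda\ge0$ to be chosen. The circulant matrix $Q$ has eigenvalues $0,-4,-5\pm i$, and $Q\mathbf 1=0$ for the all-ones vector $\mathbf 1$. The characteristic polynomial of $A_*$ is

$$\chi(s)=(s+\lambda)(s+\lambda+4)\big((s+\lambda+5)^2+1\big).$$

The row $\ell$ annihilates no eigenvector of $Q$, so $\ell,\ell A_*,\ell A_*^2,\ell A_*^3$ are linearly independent. Define $z$ by

$$\ell z=1,\qquad \ell A_*z=\ell A_*^2z=\ell A_*^3z=0.\tag{2}$$

By Cayley–Hamilton, $\ell A_*^4z=-\chi(0)$. Therefore

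$$1-\ell e^{\tau A_*}z=\chi(0)G_\lambda(\tau),$$

where $G_\lambda$ is the solution of $\partial\chi(\partial)G=0$ with $G(\tau)=\tau^4/24+O(\tau^5)$, and $\partial=d/d\tau$. Comparing differential equations and initial values gives

$$\partial(\partial+\lambda)G_\lambda=\tfrac12e^{-(4+\lambda)\tau}\big(1-e^{-\tau}(\cos\tau+\sin\tau)\big).$$

The right side is positive for $\tau>0$. Integrating twice shows that $G_\lambda>0$ on $(0,\infty)$.

Now put $H(r)=G_0(-r)$. Then $H(0)=H'(0)=0$ and

$$H''(r)=e^{4r}\int_0^re^s\sin s\,ds,\qquad 2H(r)=\frac{e^{4r}}{16}+\frac{e^{5r}(7\sin r-17\cos r)}{338}-\frac r{52}-\frac{33}{2704}.$$

By the first formula, $H''$ changes sign exactly once on $(0,2\pi)$, from positive to negative. By the second, $H(2\pi)<0$. So $H$ has exactly one zero $a_0$ in $(0,2\pi)$, and this zero is simple.

The function $G_\lambda(\tau)/\tau^4$ is analytic in $(\lambda,\tau)$. Hence, for small $\lambda>0$, it has a simple zero $-a$ near $-a_0$ and is positive on $(-a,\infty)$. As $\lambda\to0$ we have $z\to\mathbf 1$, and so $v_0:=e^{-aA_*}z\to\mathbf 1$. Fix $\lambda>0$ small enough that $v_0$ is also positive.

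The function $m_0(t)=\ell e^{tA_*}v_0=1-\chi(0)G_\lambda(t-a)$ equals $1$ at $0$ and $a$, and is less than $1$ at all other positive times. It satisfies

$$m_0'(0)<0,\qquad m_0'(a)=m_0''(a)=m_0'''(a)=0,\qquad m_0^{(4)}(a)<0.\tag{3}$$

**Step 2: splitting the maximum.** For small $\delta>0$, choose $z_\delta$ so that $\tau\mapsto\ell e^{\tau A_*}z_\delta$ has value $1$ and derivative $0$ at $\tau=\pm\delta$. Write these four linear conditions as divided differences at the nodes $-\delta,-\delta,\delta,\delta$. As $\delta\to0$ they converge, up to factorials, to the conditions (2). So $z_\delta$ exists and tends to $z$.

We have

$$1-\ell e^{\tau A_*}z_\delta=(\tau^2-\delta^2)^2k_\delta(\tau)$$

with $k_\delta$ entire. By the maximum modulus principle, $k_\delta\to\chi(0)G_\lambda(\tau)/\tau^4$ locally uniformly on $\mathbb C$. Since $A_*$ is Hurwitz, $\ell e^{\tau A_*}z_\delta\to0$ as $\tau\to+\infty$, uniformly in $\delta$. It follows that $k_\delta$ has a simple real zero $-a_\delta\to-a$ and is positive on $(-a_\delta,\infty)$.

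Put $v=e^{-a_\delta A_*}z_\delta$ and $t_\pm=a_\delta\pm\delta$. Then $v\to v_0$. For small $\delta$, the vector $v$ is positive, $t_+<2t_-$, and (H1) holds, with

$$|m''(t_\pm)|=8\delta^2k_\delta(\pm\delta)=O(\delta^2).\tag{4}$$

**Step 3: the basis.** Let $Y_j=y^{(j)}(a_\delta)\in E$ and $\psi_j=\eta^{(j)}(a_\delta)\in E^*$. These extend continuously to $\delta=0$, where (3) gives

$$Y_0=z-v_0,\quad Y_1=A_*z,\quad Y_2=A_*^2z,\qquad \psi_0=\ell e^{aA_*}|_E,\quad\psi_1=\ell A_*e^{aA_*}|_E.$$

We record three facts at $\delta=0$.

- $Y_0,Y_1,Y_2$ are independent. To see this, apply $\ell A_*$, $\ell A_*^2$ and $\ell A_*^3$ in turn to a linear relation. By (3), the coefficients of $Y_0$, $Y_2$ and $Y_1$ vanish, in that order.
- $\psi_0,\psi_1$ are independent. If $\gamma_0\psi_0+\gamma_1\psi_1=0$, the row $\gamma_0(\ell e^{aA_*}-\ell)+\gamma_1\ell A_*e^{aA_*}$ vanishes on $E$ and on $v_0$, so it is zero. Applying it to $A_*v_0$ and then to $A_*^3v_0$ gives $\gamma_0=\gamma_1=0$.
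- $\psi_0Y_0=m_0(2a)-1<0$.

Consider the basis

$$f_3=Y_0,\qquad f_2=Y_1+c_2Y_0,\qquad f_1=\tfrac12Y_2+c_1Y_0+c_3f_2.$$

We choose the constants at $\delta=0$. Put $\Omega(f,f')=(\psi_0f)(\psi_1f')-(\psi_0f')(\psi_1f)$ and $W=\Omega(f_1,f_2)$.

The number $W$ does not depend on $c_3$. It is affine in $(c_1,c_2)$, with linear coefficients $\Omega(Y_0,Y_1)$ and $-\frac12\Omega(Y_0,Y_2)$. These are not both zero, because

$$\Omega(Y_0,\cdot)=(\psi_0Y_0)\psi_1-(\psi_1Y_0)\psi_0\ne0.$$

The condition $\psi_0f_2=0$ holds for only one value of $c_2$. So we can choose $c_1,c_2$ with $W>0$ and $\psi_0f_2\ne0$. We then choose $c_3$ to make $\psi_0f_1$ so negative that the quadratic form

$$(\psi_0f_1)\tau^2+(\psi_0f_2)\tau\theta+(\psi_0f_3)\theta^2\tag{5}$$

is negative definite.

For small $\delta>0$, define the basis by the same formulas with the same constants. Taylor's theorem gives, uniformly in $\delta$,

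$$y(a_\delta+\tau)=(\tau^2,\ \tau-c_3\tau^2,\ 1-c_2\tau-c_1\tau^2)^{\mathsf T}+O(\tau^3).$$

The differentiated expansion holds with error $O(\tau^2)$. Put $\tau=\pm\delta$ and let $\delta\to0$.

The expression in (H2) is the form (5) with its coefficients changed by $o(1)$. It is therefore negative.

We have $y_1^\pm\sim\delta^2$ and $\eta_1^\pm\to\psi_0f_1<0$. The two determinants in (H3) are asymptotic to $2\delta^3$ and $2W\delta$. This proves (H3).

Finally, let $h$ and $g$ be the row and the column in (H4). Then

$$h\,y'(t_\sigma)\to-2+1=-1,\qquad \eta'(t_\sigma)\,g\to W/(\psi_0f_1)<0.$$

By (4), the second term of $K_\sigma$ contributes at least $c\delta^{-2}$ to $hK_\sigma g$, for some $c>0$. The first term contributes $O(\delta^{-1})$, since $h=O(\delta^{-1})$ while $g$ and $L(t_\sigma)$ are bounded. So (H4) holds for small $\delta$. ∎

These data are fixed for the rest of the paper.

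## 4. Extremals near the limiting pair

Put $B_*=v\ell-I$. This matrix is strictly Metzler, and

$$e^{sB_*}=e^{-s}I+(1-e^{-s})v\ell.$$

**Lemma 4.** *We have $\Lambda(A_*,B_*)=0$. Up to time translation and scaling $(x,p)\mapsto(cx,p/c)$, every extremal of this pair, for any admissible norm, is one of the following.*

- *The equilibrium: $u=0$, $x=v$, $p=\ell$. Here $\varphi\equiv m'(0)<0$.*
- *The loop of type $\sigma$: $u=\mathbf 1_{[0,t_\sigma]}$, with $x=v$ for $t\le0$ and $p=\ell$ for $t\ge t_\sigma$. Here $\varphi>0$ on $(0,t_\sigma)$, $\varphi<0$ outside $[0,t_\sigma]$, and both zeros of $\varphi$ are simple.*

*Proof.* The expression $\sup_{t\ge0}|\ell e^{tA_*}x|$ is a norm. It is not increased by $e^{tA_*}$. By (H1) it is not increased by $v\ell$, and hence not by $e^{sB_*}$. So $\Lambda\le0$. Since $B_*v=0$, we get $\Lambda=0$.

Take an $N$-extremal, and rescale $N,x,p$ so that $N(v)=1$. Then $|pv|\le1$. Since $v\ell=\lim_{s\to\infty}e^{sB_*}$ does not increase $N$, also $|\ell x|\le1$.

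Put $U(t)=\int_0^tu$ and $V(t)=t-U(t)$. The state equation is

$$\dot x=\big(uA_*-(1-u)I\big)x+(1-u)(\ell x)v.$$

The propagator of the first term is $e^{V(r)-V(t)}e^{(U(t)-U(r))A_*}$, which decays exponentially in $t-r$. Since $x$ and $p$ are bounded, variation of constants gives

$$x(t)=\int_{-\infty}^te^{V(r)-V(t)}(\ell x(r))\,e^{(U(t)-U(r))A_*}v\,dV(r),$$

$$p(t)=\int_t^\infty e^{V(t)-V(s)}(p(s)v)\,\ell e^{(U(s)-U(t))A_*}\,dV(s).$$

Multiplying, we obtain for every $t$

$$1=\iint_{r<t<s}(p(s)v)\;m\big(U(s)-U(r)\big)\;(\ell x(r))\;\,e^{V(r)-V(s)}\,dV(r)\,dV(s).$$

The first three factors have modulus at most $1$. The remaining measure has mass at most $1$, with equality only if $V(\pm\infty)=\pm\infty$. So the support $Z$ of $dV$ is unbounded in both directions. By continuity, $m(U(s)-U(r))=1$ for all $r<s$ in $Z$. That is,

$$U(s)-U(r)\in\{0,t_-,t_+\}.$$

Since $t_+<2t_-$, the function $U$ takes at most two values on $Z$. It is nondecreasing, and $u=1$ a.e. off $Z$. Hence $u$ is either zero or the indicator of an interval of length $t_\pm$.

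A solution of $\dot x=B_*x$ that is bounded on a negative half-line is a constant multiple of $v$. The analogous statement holds for $p$ and $\ell$ on a positive half-line. This gives the list.

On a loop, direct substitution using $m'(t_\sigma)=0$ gives

$$\varphi(t)=1-m(t)m(t_\sigma-t)\quad(0\le t\le t_\sigma),\qquad \varphi(-s)=\varphi(t_\sigma+s)=(1-e^{-s})m'(0)\quad(s\ge0).$$

The claims about $\varphi$ follow from (H1) and $t_+<2t_-$. ∎

**Lemma 5.** *For each $\varepsilon\in(0,(t_+-t_-)/4)$ there is a neighbourhood $\mathcal V_\varepsilon\subset\mathcal K$ of $(A_*,B_*)$ with the following property. Suppose that $(A,B)\in\mathcal V_\varepsilon$, that $\Lambda(A,B)=0$, and that $B$ is Hurwitz.*

*Then every extremal is a bi-infinite alternation of $A$-arcs and $B$-arcs. Each $B$-arc has length at least $1$. Each $A$-arc $[t',t'']$ has a unique type $\sigma\in\{-,+\}$ for which all of*

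$$|t''-t'-t_\sigma|,\quad |[x(t')]|,\quad |[p(t'')]|,\quad |[x(t'')]-y^\sigma|,\quad |[p(t')]-\eta^\sigma|$$

*are less than $\varepsilon$.*

*Proof.* Take any sequence of such pairs tending to $(A_*,B_*)$, with extremals satisfying $\varphi_k(0)\ge0$. By Lemmas 2(c) and 4, a subsequence converges to a loop whose $A$-arc $J$ contains $0$.

The switching functions converge locally in $C^1$, and the limit has simple zeros. So for large $k$, the part of $\{\varphi_k\ge0\}$ within distance $2$ of $J$ is a single interval. We have $\varphi_k>0$ in its interior, and its endpoints tend to those of $J$. By Lemma 2(b), it is an $A$-arc flanked by $B$-arcs of length at least $1$. The five displayed quantities tend to $0$, since they vanish on the loop.

Arguing by contradiction and translating time, we conclude that for pairs close enough to $(A_*,B_*)$, every component of $\{\varphi\ge0\}$ has this form. Outside these components $u=0$. Finally, $u$ cannot vanish on a half-line, because $B$ is Hurwitz and $N(x)\equiv1$. ∎

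We call the sequence of types of the $A$-arcs the *itinerary* of the extremal.

## 5. The perturbed family

For $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ with $\alpha_1=1$, define $B_\alpha$ by

$$B_\alpha v=0,\qquad B_\alpha f_j=-\alpha_jf_j.$$

Thus $B_{(1,1,1)}=B_*$ and $\ell B_\alpha=0$. Write $D=\operatorname{diag}(\alpha_j)$. For a parameter $\xi=(A,\alpha)$, put

$$b=\Lambda(A,B_\alpha),\qquad\tilde A=A-bI,\qquad\tilde B=B_\alpha-bI.$$

Then $\Lambda(\tilde A,\tilde B)=0$. From now on, extremals and arcs refer to this normalised pair. By Lemma 1, $b$ is continuous near $(A_*,(1,1,1))$, and by Lemma 4 it vanishes at that point.

### 5.1. Choice of constants

For $\beta\ge1$ put

$$h(y)=(-\beta y_2/y_1,\,1,\,0),\qquad g(\eta)=(-\beta\eta_2/\eta_1,\,1,\,0)^{\mathsf T}.$$

We make four choices, in the following order.

**The sets $\mathcal Y$ and $\mathcal H$.** Let $y$ lie on the segment joining $y^-$ to $y^+$, and $\eta$ on the segment joining $\eta^-$ to $\eta^+$. Then $y_1>0>\eta_1$. By bilinearity, the inequality in (H2) holds for $(y,\eta)$. For $\beta=1$ we also have

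$$h(y)(y^+-y^-)>0,\qquad(\eta^+-\eta^-)g(\eta)<0,\qquad h(y^\sigma)K_\sigma g(\eta^\sigma)>0.\tag{6}$$

Indeed, the first two expressions are the determinants in (H3) divided by $y_1$ and $\eta_1$ respectively. The third inequality is (H4). Fix compact convex neighbourhoods $\mathcal Y$ and $\mathcal H$ of the two segments on which all these inequalities still hold.

**The number $\varepsilon$.** Fix $\varepsilon$ as in Lemma 5, small enough for the following to hold.

- The $\varepsilon$-balls about $y^\pm$ and $\eta^\pm$ lie in $\mathcal Y$ and $\mathcal H$ respectively, and $\varepsilon\max_{\mathcal H}|\eta|<1$.
- Whenever $|A-A_*|$, $|t-t_\sigma|$, $|\hat y|$ and $|\hat\eta|$ are at most $\varepsilon$, we have $[\ell e^{tA}]\in\mathcal H$, and $(1,\hat\eta)e^{tA}(1,\hat y)$ is positive with negative second derivative in $t$.

**The number $\nu$.** Put $\beta=1+\nu$, $\alpha_*=(1,1+\nu,1+2\nu)$ and $\xi_*=(A_*,\alpha_*)$. Fix $\nu>0$ so small that (6) holds on $\mathcal Y\times\mathcal H$ and that, for all $\xi$ near $\xi_*$, we have $(\tilde A,\tilde B)\in\mathcal V_\varepsilon$ and

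$$\sum_j\eta_jy_jq^{\alpha_j-1}\le-c_0,\qquad\sum_j(\alpha_j+b)\eta_jy_jq^{\alpha_j-1}\le-c_0.\tag{7}$$

Here $(y,\eta)\in\mathcal Y\times\mathcal H$ and $q\in(0,1]$ are arbitrary, and $c_0>0$ is a constant.

This is possible for the following reasons. At $\alpha=\alpha_*$, the first sum is the expression in (H2) with $\theta=q^\nu$. The weights $\alpha_j+b$ are close to $1$ when $\nu$ is small. Finally, $q^{\alpha_j-1}$ is continuous in $\alpha$ near $\alpha_*$, uniformly in $q$.

**The parameter set.** Define

$$M_\sigma(A)=\max_{|t-t_\sigma|\le\varepsilon}\ell e^{tA}v.$$

These functions are smooth near $A_*$, and $M_\sigma(A_*)=1$. For a small neighbourhood $\mathcal U$ of $\xi_*$, put

$$\mathcal P=\{\xi\in\mathcal U:\ \max(M_-(A),M_+(A))>1\}.$$

As $s\to\infty$, the matrix $e^{sB_\alpha}e^{tA}$ tends to $v\ell e^{tA}$, whose spectral radius is $\ell e^{tA}v$. So $b>0$ on $\mathcal P$. Hence $\tilde B$ is Hurwitz, and Lemma 5 applies to $(\tilde A,\tilde B)$.

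Below, $o(1)$ and $O(\cdot)$ refer to $\xi\to\xi_*$ within $\mathcal P$. They are uniform in all other data, including the lengths of words. We shrink $\mathcal U$ finitely many times.

### 5.2. The growth rate is small

**Lemma 6.** *For $\xi\in\mathcal P$, every itinerary $(\sigma_i)$ satisfies*

$$0<b\le\liminf_{n\to\infty}\frac1n\sum_{i=1}^n\log M_{\sigma_i}(A).$$

*In particular, $b=o(1)$.*

*Proof.* Write the state at the start of the $i$-th $A$-arc as $\gamma_i(1,\hat y)$. By Lemma 5, $|\hat y|<\varepsilon$, and $\hat y=e^{-sD}y$ for some $y\in\mathcal Y$ and $s>0$. Let $t$ be the length of this arc, and $s'\ge1$ the length of the next $B$-arc. Then

$$\gamma_{i+1}=e^{-b(t+s')}\,(\ell e^{tA}v)\,(1+\eta\hat y)\,\gamma_i,\qquad\text{where }\eta=[\ell e^{tA}]\in\mathcal H.$$

By (7) and the choice of $\varepsilon$, we have $-1<\eta\hat y<0$. So $|\gamma_{i+1}|\le e^{-b}M_{\sigma_i}|\gamma_i|$. Since $N(x)\equiv1$, the numbers $|\gamma_i|$ are bounded above and away from zero. The claim follows. ∎

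### 5.3. The two arc maps

By Lemma 2(b), the length of an arc is a critical point of the pairing between its final costate and the image of its initial state. We now solve these critical point equations.

**Lemma 7.** *For $(y,\eta)\in\mathcal Y\times\mathcal H$, the function $s\mapsto(1,\eta)e^{s\tilde B}(1,y)$ has exactly one critical point $s\ge0$. This point is smooth in $(y,\eta)$ and equals $\log(1/b)+O(1)$. The map*

$$R(y,\eta)=(\hat y,\hat\eta):=(e^{-sD}y,\ \eta e^{-sD})$$

*has $C^1$ norm $O(b)$, and*

$$\frac{\partial\hat y}{\partial y}=b^{\alpha_2}|\eta_1y_1|^{-\beta}\big(g(\eta)h(y)+o(1)\big).\tag{8}$$

*Proof.* The critical point equation is $b+\sum_j(\alpha_j+b)\eta_jy_je^{-\alpha_js}=0$. Substitute $e^{-s}=br$. By (7), every solution with $s\ge0$ has $r$ in a fixed compact subinterval of $(0,\infty)$. Enlarge this interval so that its interior contains all values of $1/|\eta_1y_1|$. The equation becomes

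$$1+(1+b)\eta_1y_1r+\sum_{j=2,3}(\alpha_j+b)\,b^{\alpha_j-1}\eta_jy_jr^{\alpha_j}=0.\tag{9}$$

On that interval, the left side converges in $C^1$, jointly in $(r,y,\eta)$, to $1+\eta_1y_1r$. So there is exactly one solution $r(y,\eta)$. It is smooth, and it converges in $C^1$ to $1/|\eta_1y_1|$.

We have $\hat y_j=b^{\alpha_j}r^{\alpha_j}y_j$, and similarly for $\hat\eta_j$. This gives the $C^1$ bound. Since $b^{\alpha_3-\alpha_2}\to0$, it also gives

$$\partial_y\hat y_2=b^{\alpha_2}|\eta_1y_1|^{-\beta}\big(h(y)+o(1)\big),\qquad\partial_y\hat y_3=o(b^{\alpha_2}).$$

The critical point equation can be written as $b+\sum_j(\alpha_j+b)\eta_j\hat y_j=0$. Differentiating it in $y$ gives

$$\partial_y\hat y_1=-(\beta\eta_2/\eta_1)\,\partial_y\hat y_2+o(b^{\alpha_2}).$$

These three formulas are (8). ∎

Next let $(\hat y,\hat\eta)$ be near $(0,0)$. By Lemma 6, $\tilde A=A_*+o(1)$. By the implicit function theorem and the choice of $\varepsilon$, the function $t\mapsto(1,\hat\eta)e^{t\tilde A}(1,\hat y)$ has exactly one critical point $t$ with $|t-t_\sigma|\le\varepsilon$. Define

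$$F_\sigma(\hat y,\hat\eta)=(y,\eta):=\big([e^{t\tilde A}(1,\hat y)],\ [(1,\hat\eta)e^{t\tilde A}]\big).$$

This is smooth in $(\hat y,\hat\eta,\tilde A)$ near $(0,0,A_*)$.

When $\hat\eta=0$ and $\tilde A=A_*$, the function of $t$ above is $m(t)(1+\eta(t)\hat y)$. So at $\hat y=0$ we have $\partial t/\partial\hat y=\eta'(t_\sigma)/|m''(t_\sigma)|$, and hence $\partial y/\partial\hat y=K_\sigma$. Consequently, at arguments of size $O(b)$,

$$F_\sigma=(y^\sigma,\eta^\sigma)+o(1),\qquad F_\sigma'=O(1),\qquad\frac{\partial y}{\partial\hat y}=K_\sigma+o(1).\tag{10}$$

Both $R$ and $F_\sigma$ send the pair (initial state, final costate) to the pair (final state, initial costate). By Lemmas 2(b) and 5, every $B$-arc of an extremal is described by $R$. Every $A$-arc of type $\sigma$ is then described by $F_\sigma$, at arguments of size $O(b)$.

## 6. The exchange argument

**Proposition 8.** *If $\mathcal U$ is small enough, the following holds for all $\xi\in\mathcal P$ and all admissible norms $N$. There is no word $w$, possibly empty, such that both $+w+$ and $-w-$ occur in itineraries of $N$-extremals.*

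*Proof.* Suppose that both occur, possibly in different extremals, with $w=\sigma_1\cdots\sigma_n$.

In the occurrence of $\pm w\pm$, consider the stretch from the end of the first $A$-arc to the start of the last one. It consists of $n+1$ $B$-arcs separated by $n$ $A$-arcs. Let $\bar y^\pm$ be the value of $[x]$ at its start, and $\bar\eta^\pm$ the value of $[p]$ at its end. By (10),

$$\Delta y:=\bar y^+-\bar y^-=y^+-y^-+o(1),\qquad\Delta\eta:=\bar\eta^+-\bar\eta^-=\eta^+-\eta^-+o(1).$$

**Step 1: a boundary value problem.** Given $(y^0,\eta^n)\in\mathcal Y\times\mathcal H$, consider the equations

$$\begin{aligned}(\hat y^i,\hat\eta^i)&=R(y^i,\eta^i)&&(0\le i\le n),\\ (y^i,\eta^{i-1})&=F_{\sigma_i}(\hat y^{i-1},\hat\eta^i)&&(1\le i\le n).\end{aligned}\tag{11}$$

Substituting the first line into the second gives a fixed point problem for $(y^1,\dots,y^n,\eta^0,\dots,\eta^{n-1})$ in the convex set $\mathcal Y^n\times\mathcal H^n$. By Lemma 7 and (10), the resulting map sends this set into itself. Its Lipschitz constant in the maximum norm is $O(b)$, independently of $n$. So (11) has a unique solution, which depends smoothly on $(y^0,\eta^n)$.

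Let $s_0,t_1,s_1,\dots,t_n,s_n$ be the corresponding positive durations, and put

$$S=e^{s_n\tilde B}e^{t_n\tilde A}\cdots e^{t_1\tilde A}e^{s_0\tilde B},\qquad\Phi(y^0,\eta^n)=\log\big|(1,\eta^n)S(1,y^0)\big|.$$

Since $[S(1,y^0)]=\hat y^n=O(b)$, the function $\Phi$ is finite and smooth.

By (11), the partial derivative of $(1,\eta^n)S(1,y^0)$ with respect to each duration is zero. So the durations may be held fixed when we take a first derivative of $\Phi$. This gives

$$\partial_{\eta^n}\Phi\cdot\Delta\eta=\frac{\Delta\eta\,\hat y^n}{1+\eta^n\hat y^n}.\tag{12}$$

**Step 2: the inequality given by the norm.** The matrix $S$ is a transition matrix, so

$$\Phi(y,\eta)\le\log N\big((1,y)\big)+\log N^*\big((1,\eta)\big).\tag{13}$$

The two extremal stretches solve (11). By uniqueness, equality holds in (13) at $(\bar y^+,\bar\eta^+)$ and at $(\bar y^-,\bar\eta^-)$. Therefore

$$\Phi(\bar y^+,\bar\eta^+)+\Phi(\bar y^-,\bar\eta^-)-\Phi(\bar y^+,\bar\eta^-)-\Phi(\bar y^-,\bar\eta^+)\ge0.\tag{14}$$

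We will contradict this by showing that the mixed derivative of $\Phi$ in the directions $\Delta y$ and $\Delta\eta$ is negative throughout $\mathcal Y\times\mathcal H$.

**Step 3: the costates have little influence on the states.** Let $d$ denote the derivative of the solution of (11) as $y^0$ moves in the direction $\Delta y$, with $\eta^n$ fixed. Thus $dy^0=\Delta y$ and $d\eta^n=0$. There is a constant $C$ such that

$$|d\hat y^i|,\,|d\hat\eta^i|\le Cb\big(|dy^i|+|d\eta^i|\big),\qquad|dy^i|,\,|d\eta^{i-1}|\le C\big(|d\hat y^{i-1}|+|d\hat\eta^i|\big).$$

We may assume $4C^2b\le1$. We claim that

$$|d\eta^i|\le2C|d\hat y^i|\quad(0\le i\le n),\qquad|d\hat\eta^i|\le4C^2b\,|d\hat y^{i-1}|\quad(1\le i\le n).\tag{15}$$

The first inequality holds for $i=n$. Suppose it holds for some $i\ge1$. Then $|d\eta^i|\le\frac12(|dy^i|+|d\eta^i|)$, so $|d\eta^i|\le|dy^i|$. Hence

$$|d\hat\eta^i|\le2Cb|dy^i|\le2C^2b\big(|d\hat y^{i-1}|+|d\hat\eta^i|\big).$$

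This gives the second inequality for $i$, and then the first for $i-1$. So (15) holds by downward induction.

Now differentiate (11). By (15), the contribution of $d\eta^i$ to $d\hat y^i$ has size $O(b)|d\hat y^i|$, so it can be absorbed on the left side. The contribution of $d\hat\eta^i$ to $dy^i$ has size $O(b)|d\hat y^{i-1}|$. Using (8) and (10), we obtain

$$d\hat y^i=\kappa_i\big(g(\eta^i)h(y^i)+o(1)\big)\,dy^i,\qquad dy^i=\big(K_{\sigma_i}+o(1)\big)\,d\hat y^{i-1}.\tag{16}$$

Here $\kappa_i>0$, and the errors are matrices that are small uniformly in $i$ and $n$.

**Step 4: the sign propagates.** By (6), there is a constant $c>0$ such that

$$h(y)(y^+-y^-)\ge2c|y^+-y^-|\quad(y\in\mathcal Y),\qquad h(y^\sigma)K_\sigma g(\eta^\sigma)\ge2c|K_\sigma g(\eta^\sigma)|>0.$$

Call an index $i$ *good* if $h(y^i)\,dy^i>c|dy^i|$. The index $0$ is good.

If $i$ is good, then (16) shows that $d\hat y^i$ is a positive multiple of $g(\eta^i)+o(1)$. This error is at most $1/c$ times the error in (16). In particular, errors do not accumulate with $i$.

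Suppose also that $i<n$, and put $\sigma=\sigma_{i+1}$. By (10), $\eta^i=\eta^\sigma+o(1)$ and $y^{i+1}=y^\sigma+o(1)$. So $dy^{i+1}$ is a positive multiple of $K_\sigma g(\eta^\sigma)+o(1)$, and $i+1$ is good.

By induction, $d\hat y^n$ is a positive multiple of $g(\eta^n)+o(1)$. Differentiating (12), we find that the mixed derivative of $\Phi$ equals

$$\big(\Delta\eta+O(b)\big)\,d\hat y^n.$$

This is a positive multiple of $(\eta^+-\eta^-)g(\eta^n)+o(1)$, which is negative by (6).

The left side of (14) is the integral of this mixed derivative over the points $(\bar y^-+s\Delta y,\ \bar\eta^-+s'\Delta\eta)$ with $s,s'\in[0,1]$. It is therefore negative, which is a contradiction. ∎

## 7. Proofs of the theorems

### The frequency

Fix $\xi\in\mathcal P$ and an admissible norm $N$. Consider all words that occur in itineraries of $N$-extremals. Write $|w|_+$ for the number of plus signs in $w$.

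Two such words of the same length have counts differing by at most $1$. This is a standard consequence of Proposition 8, and we recall the argument. Take a shortest pair with $|w'|_+-|w''|_+\ge2$. By minimality, the difference of counts is at most $1$ on corresponding proper prefixes, and also on corresponding proper suffixes. So the total difference is $2$, and the difference is exactly $1$ on every nonempty proper prefix. This forces $w'={+}w{+}$ and $w''={-}w{-}$ for some $w$, contrary to Proposition 8.

Let $k_n$ be the least count among words of length $n$. The intervals $[k_n/n,(k_n+1)/n]$ intersect pairwise, because the proportion of plus signs in a word of length $nn'$ lies in both the $n$-th and the $n'$-th interval. So they have a unique common point $\omega\in[0,1]$, and

$$\big||w|_+-n\omega\big|\le1\quad\text{for every occurring word }w\text{ of length }n.\tag{17}$$

The number $\omega$ does not depend on $N$. Indeed, if $N'$ is also admissible, then so is $(N+N')/2$. Along an extremal of this average, $N$ and $N'$ are nonincreasing with constant sum, so both are constant. By Lemma 2(a), its itinerary occurs for both norms. We may therefore write $\omega(\xi)$.

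### Continuity

Let $\xi_k\to\xi$ in $\mathcal P$. For each $k$, take an extremal with an $A$-arc starting at time $0$. Since $b(\xi_k)\to b(\xi)>0$, Lemmas 5 and 7 bound all arc lengths above and below, uniformly in $k$.

Pass to a subsequence along which every switching time converges and every letter of the itinerary is eventually constant. By Lemma 2(c), the limiting law belongs to an extremal for $\xi$. Its itinerary is the limiting itinerary. By (17), for each $n$ we eventually have $|\omega(\xi_k)-\omega(\xi)|\le2/n$ along this subsequence. The argument applies to every subsequence, so $\omega$ is continuous.

### The range of the frequency

For $\zeta\in E$, put $J=I+\zeta\ell$ and $A=J^{-1}A_*J$. Since $\ell J^{-1}=\ell$ and $Jv=v+\zeta$, we have

$$\ell e^{tA}v=m(t)\big(1+\eta(t)\zeta\big).$$

So the derivative of $M_\sigma$ with respect to $\zeta$ at $0$ is $\eta^\sigma$. By (H3), $\eta^-$ and $\eta^+$ are independent. Thus $A\mapsto(\log M_-,\log M_+)$ is a submersion at $A_*$.

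We now make the final choice of $\mathcal U$. Take local coordinates centred at $A_*$, two of which are $\log M_-$ and $\log M_+$. Let $\mathcal U$ be the product of a small open cube in these coordinates with a small open neighbourhood of $\alpha_*$. Then $\mathcal P$ is open. Its slice $\mathcal P_*=\mathcal P\cap\{\alpha=\alpha_*\}$ is the product of a cube with a square from which one closed quadrant has been removed. So $\mathcal P_*$ is path connected.

By Lemma 6 and (17),

$$(1-\omega)\log M_-+\omega\log M_+>0.$$

If we fix $\log M_+<0$ and let $\log M_-\downarrow0$, this forces $\omega\to0$. Exchanging the roles of the two signs forces $\omega\to1$. By continuity, $\omega$ takes every value in $(0,1)$ on $\mathcal P_*$.

### Proof of Theorem A

Take $\xi\in\mathcal P$ for which $\omega(\xi)$ is the prescribed irrational number. We show that the strictly Metzler pair $(\tilde A,\tilde B)$ has the required properties.

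Property 1 follows from Lemma 1, since $\Lambda(\tilde A,\tilde B)=0$.

For property 2, let $u$ be periodic, and let $S$ be its transition matrix over one period. Then $\rho(S)\le1$. Suppose that $\rho(S)=1$. Since $S$ is nonnegative, the Perron–Frobenius theorem gives a nonzero fixed vector, and hence a periodic trajectory on $\mathbb R$.

An admissible norm is nonincreasing and periodic along this trajectory, so it is constant. After scaling, Lemma 2(a) shows that the trajectory belongs to an extremal. By Lemma 5 it has an itinerary, which is periodic because $u$ is periodic. Then (17) makes $\omega(\xi)$ rational, a contradiction. So $\rho(S)<1$, and all trajectories of $u$ decay exponentially.

For property 3, take any extremal $(u,x,p)$. By Lemmas 5 and 7, $u$ is $\{0,1\}$-valued and its arc lengths are bounded above and below. We have $|x(t)|\ge1/C_0$ for all $t$. Any positive vector dominates, entry by entry, a positive multiple of the vector of absolute values of $x(0)$. Since transition matrices are nonnegative, its trajectory also stays bounded away from $0$.

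Finally, the lengths of the $A$-arcs lie in the disjoint intervals $[t_\pm-\varepsilon,t_\pm+\varepsilon]$. We showed above that subwords of the itinerary of equal length have counts differing by at most one. So the itinerary is Sturmian with frequency $\omega(\xi)$. ∎

### Proof of Theorem C

Choose a path in $\mathcal P_*$ along which $\omega$ goes from $1/3$ to $2/3$. Let $\Gamma$ be the corresponding path of pairs $(A,B_{\alpha_*})$.

The matrix $B_{\alpha_*}$ has four distinct real eigenvalues. So every nearby matrix can be written, continuously, as $cJB_\alpha J^{-1}+c'I$ with $(c,c',J,\alpha)$ near $(1,0,I,\alpha_*)$. Apply the transformation $X\mapsto c^{-1}J^{-1}(X-c'I)J$ to both members of each pair on a path close to $\Gamma$. Since $\mathcal P$ is open, the result is a path in $\mathcal P$ close to the original one.

Along this path $\omega$ is continuous and nonconstant, so it takes uncountably many irrational values. At each such parameter, the proof of Theorem A applies.

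After normalising to $\Lambda=0$, the transformation is only a change of basis and of time scale. It preserves properties 1 and 2, and the existence of a trajectory bounded away from $0$ under a law of the kind described in property 3. The statement about positive initial vectors then follows as before, because pairs close to $\Gamma$ are strictly Metzler. ∎
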